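\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{$3x+1$ inverse orbit generating functions are almost always far from rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_k$ be the $3x+k$ function, with $k\equiv\pm1\pmod 6$, and let $\sS$ be a finite union of its backward orbits. Bell and Lagarias proved that the generating function of $\sS$ is rational exactly when membership in $\sS$ changes between $n$ and $n+|k|$ for only finitely many $n\ge1$. We show that the number of such changes up to $X$ is bounded, or of order $\log X$, or equal to $X(\log X)^{-1/2+o(1)}$, and we describe the sets in the first two cases. In the third case we find the mean square growth of the generating function along arcs of its natural boundary. We also show that it then satisfies no Mahler equation and is transcendental modulo every prime. For the $3x+1$ function, the third case holds for the backward orbit of every $m\ge1$ prime to $3$, except possibly $m=1,2,4,8$.
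\end{abstract}

\maketitle

\section{Introduction}

Fix $k\equiv\pm1\pmod 6$ and put $K=|k|$. The \emph{$3x+k$ function} is
\[
T(n)=T_k(n):=\begin{cases}(3n+k)/2& \text{for odd } n,\\ n/2&\text{for even } n.\end{cases}
\]
The \emph{backward orbit} $\sO_k^-(m)$ consists of the integers $n$ with $T^j(n)=m$ for some $j\ge0$. The $3x+1$ Conjecture says that $\sO_1^-(1)=\NN^+$.

Call $\sS\subset\ZZ$ \emph{almost invariant} if $\sS$ and $T^{-1}(\sS)$ differ by a finite set. Finite unions of backward orbits and their complements are examples. A \emph{component} is the set of integers lying over one orbit of $\ZZ/K\ZZ$ under multiplication by $2$ and $3$. Components are invariant under $T$ and $T^{-1}$, and for $k=\pm1$ the only component is $\ZZ$. A \emph{switch} of $\sS$ is an integer $n\ge1$ such that exactly one of $n$ and $n+K$ lies in $\sS$. We study
\[
g(z):=\sum_{n\in\sS\cap\NN^+}z^n
\qquad\text{and}\qquad
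B(X):=\#\{n\le X: n\text{ is a switch of }\sS\}.
\]

The main theorem of Bell and Lagarias \cite[Theorem 1.1]{BL15} concerns a finite union $\sS$ of backward orbits. It says that $g$ is rational if and only if $\sS$ eventually agrees with a union of components, that is, if and only if $B(X)$ is bounded. In every other case the unit circle is a natural boundary. Their argument gives no rate of growth for $B(X)$, and in \cite[Section 1.2]{BL15} they ask for statistics measuring how backward orbits interlace. We determine the growth of $B(X)$ up to a factor $(\log X)^{o(1)}$.

\subsection{Main results}

A \emph{ray} is a set $\{2^jm:j\ge0\}$ with $m\ge1$ and $3\mid m$. It is the backward orbit of $m$.

\begin{theorem}\label{main}
Let $\sS$ be almost invariant under $T_k$. Exactly one of the following holds.
\begin{enumerate}
\item On $\NN^+$, the set $\sS$ differs from a union of components by a finite set. Here $B(X)$ is bounded.
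\item On $\NN^+$, the set $\sS$ differs from a union of components by a nonempty finite union of rays, up to a finite set. Here $B(X)\asymp\log X$.
\item As $X\to\infty$,
\[
B(X)=\frac{X}{(\log X)^{1/2+o(1)}}.
\]
\end{enumerate}
\end{theorem}

In cases (2) and (3) the switches form an infinite set of density zero, so $g$ is not rational. Thus Theorem \ref{main} contains the theorem of Bell and Lagarias. It also yields a quantitative form of the natural boundary. Write $e(\theta)=e^{2\pi i\theta}$.

\begin{theorem}\label{arcs}
In case (3), every compact interval $J$ of positive length that is disjoint from $\frac1K\ZZ$ satisfies
\[
\int_J|g(re(\theta))|^2\,d\theta=\frac1{1-r}\Big(\log\frac1{1-r}\Big)^{-1/2+o(1)}\qquad(r\to1^-).
\]
\end{theorem}

Rationality can also be replaced by much weaker properties. A power series $g$ is \emph{$b$-Mahler} if $\sum_{i=0}^dp_i(z)g(z^{b^i})=0$ for some polynomials $p_i$, not all zero. For automatic and morphic sequences see \cite{AS03}.

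\begin{theorem}\label{mahler}
For an almost invariant set $\sS$ the following are equivalent.
\begin{enumerate}
\item[(a)] Case (1) or case (2) holds.
\item[(b)] The coefficient sequence of $g$ is $b$-automatic for some $b\ge2$.
\item[(c)] The coefficient sequence of $g$ is morphic.
\item[(d)] The series $g$ is $b$-Mahler for some $b\ge2$.
\item[(e)] For some prime $p$, the reduction of $g$ is algebraic over $\mathbb F_p(z)$.
\end{enumerate}
\end{theorem}

For a single backward orbit, case (3) is the rule.

\begin{theorem}\label{single}
Case (3) holds for $\sS=\sO_k^-(m)$ for all but finitely many $m\ge1$ prime to $3$. For $k=-1$ there are no exceptions. For $k=1$ the only possible exceptions are $m=1,2,4,8$. These four fall in case (1) if the $3x+1$ Conjecture is true, and in case (3) if it is false.
\end{theorem}

Finally, any two such orbits in the same component are adjacent very often.

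\begin{theorem}\label{contact}
Let $m_1,m_2\ge1$ be prime to $3$ and lie in the same component, and let $\eps>0$. For large $X$, at least $X\exp(-(\log X)^{1/2+\eps})$ positive integers $n\le X$ satisfy $n\in\sO_k^-(m_1)$ and $n+k\in\sO_k^-(m_2)$.
\end{theorem}

\subsection{Earlier work}

The upper bound in case (3) is not new. Duran proved that the orbits of almost all pairs of consecutive integers coalesce. Leen showed that the probability of no coalescence in $n$ steps has order $n^{-1/2}$, which gives $B(X)\ll X(\log X)^{-1/2}$. Petojevi\'c and Tamura \cite{PT26} extended this estimate to other maps. Leen also proved that almost invariant sets have a natural density when $k=1$, and Sultanow obtained logarithmic densities of completely invariant sets for $k\ge-1$. We know the work of Duran, Leen and Sultanow through the account in \cite[Section 1]{PT26}.

Coalescence estimates give no lower bound for $B(X)$, because two orbits that have not merged may both lie in $\sS$. The main contribution of this paper is the matching lower bound. It comes from Proposition \ref{dilates}: for a typical $\xi\asymp X$, the density of $\sS$ is already visible along about $(\log X)^{1/2+\eps}$ dilates $3^a2^{-b}\xi$.

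Sections \ref{coal}--\ref{dens} adapt known ideas. We give full proofs because we need the statements in particular forms and for every $k$. The Markov chain of Section \ref{coal}, and the use of a renewal equation together with the Choquet--Deny theorem, appear in \cite{PT26}. Section \ref{mix} proves a version of Tao's fine-scale mixing estimate \cite[Propositions 1.14 and 1.17]{Tao22} that keeps track of the number of odd steps, and it follows his strategy. Proposition \ref{positive} gives backward orbits positive density. For $k=1$ the classical lower bound for their counting function is $X^{0.84}$ \cite{KL03}. To our recollection L. Mazur has announced positive lower density for $k=1$, also starting from Tao's estimate, and we claim no priority for that statement.

\subsection{Contents of paper}

Section \ref{prelim} lists the results we quote. Sections \ref{coal}, \ref{mix} and \ref{dens} treat coalescence, distribution modulo $3$, and densities. Section \ref{dil} proves equidistribution along dilates. Theorem \ref{main} is proved in Section \ref{switches}, and the other theorems in Section \ref{conseq}.

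\section{Preliminary Facts}\label{prelim}

Let $\chi$ be the indicator function of an almost invariant set $\sS$. Thus $\chi(Tx)=\chi(x)$ outside a finite set of \emph{exceptional points}. For a class $c$ modulo $K$ and a real number $\xi$, let $[\xi]_c$ be the largest integer $x\le\xi$ in that class, and put
\[
F_c(\xi):=\chi([\xi]_c).
\]
Numbers of the form $2^a3^b$, with $a,b\in\ZZ$, act on the classes by multiplication. Implied constants may depend on $k$, on $\sS$, and on the fixed parameters $A,\gamma,\eps$.

\subsection{Parity vectors}

The map $T$ extends to the $2$-adic integers $\ZZ_2$. The parities of $x,Tx,\dots,T^{j-1}x$ form a word $w\in\{0,1\}^j$, and this sets up a bijection between $\ZZ/2^j\ZZ$ and $\{0,1\}^j$ \cite{Ter76}. (Multiplication by $k$ conjugates $T_1$ to $T_k$ on $\ZZ_2$.) Let the ones of $w$ be at positions $0\le t_1<\dots<t_a$. Write $s_j(x)=|w|=a$ and $\om_j(x)=3^a2^{-j}$. Induction gives
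\begin{equation}\label{affine}
2^jT^jx=3^ax+kC(w),\qquad C(w):=\sum_{i=1}^a3^{a-i}2^{t_i}=2^{j-1}\sum_{i=1}^a\frac{\om_j}{\om_{t_i+1}}.
\end{equation}
For Haar random $x$, the sequence $\om_j$ is a multiplicative random walk with equally likely steps $\frac12$ and $\frac32$. In particular $\EE\sqrt{\om_j}\le0.97^j$.

Let $\tau_q(x)$ be the least $t$ with $\om_t(x)\le2^{-q}$. Markov's inequality and \eqref{affine} give
\begin{equation}\label{passage}
\PP(\tau_q>j)\le2^{q/2}\,0.97^j,\qquad |T^tx-\om_t(x)x|\le Kt\quad\text{for }t=\tau_q(x).
\end{equation}
At this time $\om_t\in(2^{-q-1},2^{-q}]$, so $t$ determines $\om_t$.

\subsection{Quoted theorems}

\begin{theorem}[Choquet--Deny \cite{CD60}]\label{CD}
If a bounded continuous function $U$ on a locally compact abelian group satisfies $2U(x)=U(g_1x)+U(g_2x)$ for all $x$, then $U$ is invariant under $g_1$ and $g_2$.
\end{theorem}

\begin{theorem}[Baker {\cite[Theorem 3.1]{Bak75}}]\label{baker}
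There is a constant $C$ such that $|a\log3-b\log2|\ge(2+|a|+|b|)^{-C}$ for all integer pairs $(a,b)\ne(0,0)$.
\end{theorem}

\begin{theorem}[Large sieve \cite{MV73}]\label{sieve}
If the real numbers $\theta_a$ are at least $1/W$ apart modulo $1$, then
$\sum_a|\sum_{u=0}^{W-1}y_ue(\theta_au)|^2\le2W\sum_u|y_u|^2$.
\end{theorem}

\begin{theorem}[Matrix Chernoff bound {\cite[Theorem 1.1]{Tro12}}]\label{chernoff}
Let $Z_a$ be finitely many independent positive semidefinite $W\times W$ random matrices with $\|Z_a\|\le1$ and $\|\sum\EE Z_a\|\le\mu$. Then $\PP(\|\sum Z_a\|\ge t)\le W(e\mu/t)^t$ for $t\ge\mu$.
\end{theorem}

\begin{theorem}[Beurling--Kahane; see \cite{Kah62,KL05}]\label{BK}
Let $E\subset\ZZ$ satisfy $\sup_x\#(E\cap[x,x+R])=o(R)$, and let $J$ be a bounded interval of positive length. Then
$\int_J|\sum_{n\in E}y_ne(n\theta)|^2d\theta\asymp_{E,J}\sum|y_n|^2$ for all square summable sequences $(y_n)$.
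\end{theorem}

\section{Coalescence of Orbits}\label{coal}

\begin{lemma}\label{merge}
Let $x\in\ZZ_2$ be Haar random and let $y=3^ax+kb$, with integers $a\ge0$ and $b$. Let $\tau$ be the least $t$ with $T^tx=T^ty$ and $s_t(x)=a+s_t(y)$. For $0<\gamma<\frac12$,
\[
\EE\,\tau^\gamma\ll a+\log^2(2+3^{-a}|b|).
\]
Moreover $\PP(\tau>n)\to0$ as $n\to\infty$, uniformly for $a=0$ and $\log(2+|b|)\le n^{3/4}$.
\end{lemma}

\begin{proof}
By conjugation assume $k=1$. The iterates satisfy a relation of the same form, provided we exchange them whenever $a$ would become negative. The pair $(a,b)$ is then a Markov chain, in which each state has two equally likely successors:
\[
\begin{array}{lll}
b\text{ even}:&(a,\ b/2),&(a,\ (3b+1-3^a)/2);\\
b\text{ odd},\ a\ge1:&(a+1,\ (3b+1)/2),&(a-1,\ (b-3^{a-1})/2);\\
b\text{ odd},\ a=0:&(1,\ (1+3b)/2),&(1,\ (1-3b)/2).
\end{array}
\]
The time $\tau$ is the hitting time of the absorbing state $(0,0)$.

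\emph{Descent to level $0$.} Let $a\ge1$ and $v=v_2(3^a-1)\le2+\log_2a$. If $1\le v_2(b)<v$, both successors lower $v_2(b)$ by one. If $v_2(b)\ge v$, one successor has valuation $v-1$. A stay at level $a$ therefore has expected length $O(\log(2+a))$, uniformly in $b$.

Use independent sequences of coins for the steps with $b$ odd and with $b$ even. The first sequence makes the successive levels a simple random walk. Let $J$ be the number of level changes needed to reach $0$ from $a$. It is a sum of $a$ passage times, each with finite moments of all orders less than $\frac12$. Given the first sequence of coins, the descent takes expected time $O(J\log(2+J))$. By Jensen's inequality and subadditivity, the $\gamma$-th moment of the descent time is $O(a)$.

Let $b_0,b_1,\dots$ be the values of $b$ at the successive arrivals at level $0$. Time $0$ counts as an arrival if $a=0$, and we put $b_i=0$ after absorption. From $(0,b_i)$ with $b_i\neq0$ the chain reaches level $1$ in $v_2(b_i)+1$ steps. Hence
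\begin{equation}\label{tausum}
\EE\,\tau^\gamma\ll a+\sum_{i\ge0}\EE\log(1+|b_i|).
\end{equation}

\emph{The size of $b_i$.} Put $\beta=3^{-a}|b|$. In each row of the table, the first successor has $\beta'\le(\beta+1)/2$ and the second has $\beta'\le(3\beta+1)/2$. In the last row both satisfy the first bound. So $V=0.95^a\sqrt\beta$ satisfies
\[
\EE(V'\mid a,b)\le0.99V+0.95^a,
\]
and the last term can be omitted when $a=0$ and $b$ is even. A descent makes on average at most $2\ell$ stays at level $\ell$. The terms $0.95^a$ therefore have bounded expected sum before the first arrival and between arrivals. Optional stopping gives, for an absolute constant $C$ and the initial value of $\beta$,
\[
\EE\sqrt{|b_0|}\le\sqrt\beta+C,\qquad \EE\big(\sqrt{|b_{i+1}|}\bigm|b_i\big)\le0.99\sqrt{|b_i|}+C.
\]

Every state $(0,b)$ with $b\ne0$ is transient. Indeed, the chain may halve $b$ until it is odd, pass to $(1,(3|b|+1)/2)$, halve until odd, and step down. This lowers $|b|$, so repeating it leads to $(0,0)$. Thus $p_i=\PP(0<\sqrt{|b_i|}\le200C)$ satisfies $\sum p_i=O(1)$, uniformly in the initial state.

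Put $r_i=\EE\sqrt{|b_i|}$. We have both $r_i\le0.99^i\sqrt\beta+O(1)$ and $r_{i+1}\le0.995r_i+Cp_i$. Hence $\sum_{i\ge i_0}r_i=O(1)$ for some $i_0\ll\log(2+\beta)$. Each earlier term of \eqref{tausum} is at most $2\log(1+r_i)\ll\log(2+\beta)$. This proves the moment bound.

For the last assertion, first run $j=\lceil100n^{3/4}\rceil$ steps. Since $\EE\sqrt{\beta'}\le0.97\sqrt\beta+1$, the resulting state has $\EE\sqrt\beta=O(1)$. It also has $\EE a^2\le j$. The moment bound now gives $\PP(\tau>n)\ll n^{3/8-\gamma}$, and we take $\gamma>3/8$.
\end{proof}

By \eqref{affine}, the event $\tau\le n$ depends only on $x$ modulo $2^n$. This lets us apply the lemma to integers.

\begin{lemma}\label{window}
Let $0<\gamma<\frac12$, let $Y$ be large, and let $q$ be an integer with $\log_2\log_2Y\le q\le(\log Y)^{1/4}$. The set of $\xi\in[Y,2Y]$ for which $F_c$ is not constant on $[\xi,\xi+2^q]$ has measure $O(Yq^8(\log Y)^{-\gamma})$.
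\end{lemma}

\begin{proof}
Put $j=q^2$ and $n=\lfloor\frac12\log_2Y\rfloor$. For Haar random $x$, consider the points $x+h$ with $K\mid h$ and $0\le h\le2^q+K$. By \eqref{passage}, all of them have $\tau_q\le j$, except with probability $O(2^{3q/2}0.97^j)=O(1/\log Y)$.

Condition on a class of $x$ modulo $2^j$ where this holds. By \eqref{passage}, the pair consisting of $\tau_q$ and the iterate at that time takes $O(j^2)$ values as $h$ varies. So after $j$ steps the points have merged into $O(j^2)$ points. By \eqref{affine}, any two of these are related as in Lemma \ref{merge}, with $a+\log(2+|b|)\ll j$. Compare each with a fixed one. All have merged by time $n$, except with probability $O(j^4n^{-\gamma})$.

For $\xi$ uniform in $[Y,2Y]$, the integer $[\xi]_c$ lies in any given class modulo $2^n$ with probability $O(2^{-n})$. The iterates in question are $\gg\sqrt Y$, so none is exceptional.
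\end{proof}

\section{Distribution Modulo $3$}\label{mix}

\begin{lemma}\label{fourier}
Let $w$ be a uniformly random word of even length $n$. For $a\ge1$, $3\nmid h$ and every $A>0$,
\[
\big|\EE\big[e(hC(w)/3^{a+1})\,1_{|w|=a}\big]\big|\ll a^{-A},
\]
uniformly in $n$ and $h$.
\end{lemma}

\begin{proof}
Let $b_1,b_2,\dots$ be independent, each a sum of two fair bits. Given $d\ge1$ and $u$ prime to $3$, put $d_l=d-b_1-\dots-b_l$. As long as $d_l\ge1$, let $u_l$ be the least absolute residue of $4^{-l}u$ modulo $3^{d_l}$. Then $(u_l,d_l)$ is a Markov chain. Call $l$ \emph{large} if $d_l\ge1$ and $|u_l|\ge3^{d_l}/13$. Let $Z$ count the large $l\ge0$ with $b_{l+1}=1$, and put $\kappa=\cos(\pi/52)$.

Take $d=a+1$ and $u=2^nh$, and let $b_1,\dots,b_{n/2}$ be the weights of the two-letter blocks of $w$, read from the end. Condition on these weights, with $|w|=a$. The blocks then contribute independently to the phase $\sum_ih2^{t_i}3^{-i-1}$. If $b_{l+1}=1$, that block contributes $\theta$ or $2\theta$, where $4\theta\equiv u_l3^{-d_l}\pmod1$. It gives a factor of modulus $|\cos\pi\theta|$, which is at most $\kappa$ when $l$ is large. The indices $l\ge n/2$ add at most one to $Z$, since $d_{n/2}=1$. So it suffices to prove that $\EE\kappa^Z\ll d^{-A}$, uniformly in $u$.

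Call $l\geq1$ a \emph{break} if $d_l\ge1$ and $4u_l\ne u_{l-1}$. Then $4u_l-u_{l-1}$ is a nonzero multiple of $3^{d_l}$, so $l-1$ or $l$ is large. Let $E(l,P)$ be the event that $l$ is a break and $4^P\mid u_l$.

\begin{claim}\label{entry}
For $l,P\ge1$ we have $\PP(E(l,P))\ll P^{-1}+l^{-1/2}$.
\end{claim}

Let $r(i)$ be the least absolute residue of $4^{-l}u$ modulo $3^i$. In a block of $P$ consecutive positive integers, consider those $i$ with $4^P\mid r(i)$. If $i<i'$ are two of them, then $r(i')-r(i)$ is a multiple of $4^P3^i$ of absolute value less than $3^{i'}$, so it vanishes. Let $i_-$ and $i_+$ be the least and greatest such $i$. Suppose $d_l$ is one of them and $i_-+2\le d_l\le i_+-2$. Then $4u_l\equiv4^{1-l}u\pmod{3^{d_{l-1}}}$ and $|4u_l|<3^{d_{l-1}}/2$, so $l$ is not a break.

Thus $E(l,P)$ confines $d_l$ to a fixed set having at most four points in each block. The law of $d_l$ is unimodal with maximum $O(l^{-1/2})$, and Claim \ref{entry} follows.

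\begin{claim}\label{many}
Let $n_1=\lfloor0.85d\rfloor$. As $d\to\infty$, the number of breaks before time $n_1$ tends to infinity in probability, uniformly in $u$.
\end{claim}

Except with probability exponentially small in $d$, we have $d_{n_1}\ge d/10$. So we may ignore the possibility that the chain stops. Fix $R$ and $\eta>0$. Choose $P_1,\dots,P_R$ with $P_i\ge R\eta^{-1}(1+P_1+\dots+P_{i-1})$. Put $P^*=\sum P_i$, and fix an integer $P$ that is sufficiently large in terms of these numbers.

If $4^{P'}\nmid u_l$, there is a break in $(l,l+P']$. Let $\sigma$ be the first time with $4^P\mid u_\sigma$. If $\sigma\ge RP$, there are already $R$ breaks by time $RP$.

Otherwise condition on the past at time $\sigma$, and let $4^v$ be the largest power of $4$ dividing $u_\sigma$. Then $P\le v\le d\log_43<0.8d$. By the law of large numbers, $3^{d_\sigma-d_{\sigma+v}}\le4^v$ with probability at least $1-\eta$. In that event $u_{\sigma+v}=u_\sigma/4^v$, so $l=\sigma+v+1$ is a break. It is followed by $R$ more breaks within $P^*$ steps, unless $E(l',P_i)$ occurs for some $i\le R$ and some $l\le l'\le l+P_1+\dots+P_{i-1}$. By Claim \ref{entry}, applied to the chain restarted at $\sigma$, this has probability $O(\eta+RP^*P^{-1/2})=O(\eta)$. All these times precede $n_1$ when $d$ is large. This proves Claim \ref{many}.

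Each large index contributes to $Z$ with conditional probability $\frac12$. So the part $Z_1$ of $Z$ coming from $l<n_1$ satisfies $\EE\kappa^{Z_1}=o(1)$. Let $Q(D)$ be the supremum of $\EE\kappa^Z$ over all $u$ and all $d\ge D$. The Markov property at time $n_1$ gives
\[
Q(D)\le o(1)\,Q(D/10)+O(e^{-c_0D})
\]
with $c_0>0$. Hence $D^AQ(D)$ is bounded for every $A$.
\end{proof}

\begin{prop}\label{mod3}
Let $j\geq1$, and let $\psi:\ZZ\to[0,1]$ depend only on the pair $(T^jx,s_j(x))$. For every interval $I$, every class $r$ modulo $3$ and every $A>0$,
\[
\sum_{x\in I,\ x\equiv r\ (3)}\psi(x)=\frac13\sum_{x\in I}\psi(x)+O(|I|j^{-A}+2^j).
\]
The implied constant depends only on $k$ and $A$.
\end{prop}

\begin{proof}
It suffices to bound $\sum_I\psi(x)e(-x/3)$ for large $j$. By \eqref{affine}, the fibre over $(y,a)$ consists of the numbers $(2^jy-kC(w))/3^a$, where $|w|=a$ and $kC(w)\equiv2^jy\pmod{3^a}$. Fibres have diameter at most $K2^j$. Translation by $2^j$ carries the fibre over $(y,a)$ to the fibre over $(y+3^a,a)$. Summing fibre by fibre, we need only show that $\sum_a\Sigma_a\ll j^{-A}$, where
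\[
\Sigma_a:=\sum_{z\bmod3^a}\Big|\EE\big[e(kC(w)/3^{a+1})\,1_{|w|=a,\ C(w)\equiv z\ (3^a)}\big]\Big|
\]
and $w$ is uniform in $\{0,1\}^j$.

The terms with $|a-j/2|>j/100$ are exponentially small. For the other $a$, write $w=w'w''$ with lengths $j'$ and $j''$, where $j'$ is even and $3^a\le2^{j''}<4\cdot3^a$. Then $j'\ge0.19j-2$, and
\[
C(w)=3^{|w''|}C(w')+2^{j'}C(w'').
\]
Discard the words with $|w'|<j/20$, whose probability is exponentially small. Put $D=A+1$, and discard also the words with $C(w'')>2^{j''}j^{2D}$. These have probability $O(j^{-D})$, because \eqref{affine} gives $\EE(2^{-j''}C(w''))^{1/2}=O(1)$.

Fix the weights $a'$ and $a''$, with $a'+a''=a$. Let $\mu$ and $\nu$ be the subprobability laws of $3^{a''}C(w')$ and $2^{j'}C(w'')$ on $\ZZ/3^{a+1}\ZZ$, restricted to the remaining words of these weights. The function $C$ is injective on words of given length and weight, since the $t_i$ can be read off in turn from $2$-adic valuations. Therefore
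\[
\|\nu\|_2^2\le\max\nu\ll j^{2D}3^{-a}.
\]
The contribution to $\Sigma_a$ is the $\ell^1$ norm of the projection of $\mu*\nu$ onto the frequencies in one nonzero class modulo $3$. By Cauchy--Schwarz and Parseval it is at most
\[
3^{(a+1)/2}\|\nu\|_2\max_{3\nmid h}|\widehat\mu(h)|\ll j^D\max_{3\nmid h}|\widehat\mu(h)|.
\]
By Lemma \ref{fourier} this is smaller than any power of $j$. Now sum over $a'$ and $a$.
\end{proof}

\section{Densities of Backward Orbits}\label{dens}

Let $M_c(I)$ be the mean of $F_c$ over an interval $I$. For $0<\rho\le1$, let $\om(\rho)\in(\rho/2,\rho]$ be the first term of the random walk $1,\om_1,\om_2,\dots$ that is at most $\rho$.

\begin{lemma}\label{transfer}
If $\rho|I|\ge2$ and $\om=\om(\rho)$, then for every $A>0$,
\[
M_c(I)=\EE\,M_{\om c}(\om I)+O\big((\log(\rho|I|))^{-A}\big).
\]
\end{lemma}

\begin{proof}
We have $|I|M_c(I)=K\sum_{x\in I,\,x\equiv c}\chi(x)+O(1)$. The map $T$ sends the even $x$ in this sum onto the integers of $I/2$ in the class $c/2$. It sends the odd $x$ onto the integers $y\in(3I+k)/2$ in the class $3c/2$ with $2y\equiv k\pmod3$.

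Take $j=\lceil\frac12\log_2|I|\rceil$. The functions $\chi$ and $\chi\circ T^j$ differ at $O(2^j)$ integers, and $(T^jy,s_j(y))$ determines $y$ modulo $K$. So Proposition \ref{mod3} removes the condition modulo $3$, and gives
\begin{equation}\label{harm}
M_c(I)=\tfrac12M_{c/2}(I/2)+\tfrac12M_{3c/2}(3I/2)+O((\log|I|)^{-A-1}).
\end{equation}
Iterate \eqref{harm} until the walk stops. Since $\log\om_t$ has negative drift, it visits each unit interval $O(1)$ times on average. The errors therefore sum to the stated bound.
\end{proof}

\begin{lemma}\label{density}
The limit $\delta_c=\lim_{X\to\infty}M_c([0,X])$ exists and depends only on the component of $c$.
\end{lemma}

\begin{proof}
Put $U(\xi,c)=M_c([\xi,2\xi])$, with $c$ ranging over the classes of one component. This function is bounded, and Lipschitz in $\log\xi$. Any sequence $Y_i\to\infty$ has a subsequence along which $U(Y_i\xi,c)$ converges locally uniformly. By \eqref{harm} and Theorem \ref{CD}, applied on $\RR_{>0}\times(\ZZ/K\ZZ)^*$, the limit is invariant under multiplication of $(\xi,c)$ by $2$ and by $3$. The numbers $2^a3^b\equiv1\pmod K$ are dense in $\RR_{>0}$, so the limit is constant.

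Hence the oscillation of $U(\xi,c)$, over $\xi\in[Y/2,Y]$ and all these $c$, tends to $0$ as $Y\to\infty$. By Lemma \ref{transfer} with $\rho=Y/\xi$, every value $U(\xi,c)$ with $\xi\ge Y$ is within $O(1/\log Y)$ of an average of those values. So $U$ converges, and the lemma follows by dyadic summation.
\end{proof}

\begin{prop}\label{positive}
If $m\ge1$ is prime to $3$, then $\sO_k^-(m)$ has $\delta_c>0$ on the component of $m$.
\end{prop}

\begin{proof}
Let $H\ge2$ be an integer. By Lemma \ref{merge} there are integers $j,r,s,z$ such that
\[
T^j(r+Ki+2^ju)=z+3^su\qquad(0\le i<H,\ u\in\ZZ).
\]
One of $r$ and $r+K$ is odd, so $s\ge1$ and $3\nmid z$. Since $2$ is a primitive root modulo $3^s$, there are arbitrarily large $y=2^lm$ congruent to $z$ modulo $3^s$. A periodic $2^lm$ lies on the same cycle as $m$, so we may take $y$ not periodic. We obtain a progression $D$ of $H$ integers with $T^j(D)=\{y\}$, lying in an interval $I\subset(0,\infty)$ of length $KH$.

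Let $\psi_{n,a}$ be the indicator of the conditions $T^nx\in D$ and $s_n(x)=a$. With $\la=2^n3^{-a}$, put
\[
U(n,a)=\frac1{\la H}\sum_{x\in\la I}\psi_{n,a}(x),\qquad
\Delta_n=\sum_a\max\Big(0,\,2^{-n}\binom na-U(n,a)\Big).
\]
Each word of length $n$ and weight $a$ provides a preimage for $H3^{-a}+O(1)$ elements $x'\in D$, namely $\la x'+O_n(1)$. So for fixed $n$ we have $\Delta_n\to0$ as $H\to\infty$, uniformly in the position of $D$.

For $a\le0.6n$ we have $\la\ge2^{n/25}$. Separate even and odd $x$ as in Lemma \ref{transfer}, and apply Proposition \ref{mod3} to $\psi_{n-1,a-1}$ with $\lfloor n/50\rfloor$ steps. This gives
\[
U(n,a)=\tfrac12U(n-1,a)+\tfrac12U(n-1,a-1)+O(n^{-3})
\]
for $n\geq50$, uniformly in $D$ and $H$. The binomial mass of $a>0.6n$ is exponentially small. Hence $\Delta_n\le\Delta_{n-1}+O(n^{-2})$. Choosing first $n_0$ and then $H$ large, we get $\Delta_n\le\frac12$ for all $n\ge n_0$, and so $\sum_aU(n,a)\ge\frac12$.

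It follows that the positive integers $x\le2^n\sup I$ with $T^nx\in D$ satisfy $\sum1/x\ge H/(2\sup I)$. These sets are disjoint for different $n$, because $y$ is not periodic. Thus $\sO_k^-(m)$ has positive lower logarithmic density, and Lemma \ref{density} finishes the proof.
\end{proof}

\section{Equidistribution along Dilates}\label{dil}

Let $\varphi=\varphi(K)$ be the value of Euler's function, and put
\[
\la_a:=\big(3^a2^{-\lfloor a\log_23\rfloor}\big)^\varphi\in[1,2^\varphi).
\]
These numbers act trivially on the classes modulo $K$. Fix $0<\eps<\frac15$, and put $\alpha=\eps/100$ and $\gamma=\frac12-\alpha$.

\begin{prop}\label{dilates}
Let $X=2^N$, $L=\lceil N^{1/2+\eps}\rceil$ and $G_c(\xi)=\frac1L\sum_{a=1}^LF_c(\la_a\xi)$. Then
\[
\frac1X\int_X^{2X}|G_c(\xi)-\delta_c|^2\,d\xi\longrightarrow0\qquad(N\to\infty).
\]
\end{prop}

We treat one scale at a time, using the Haar coefficients
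\[
\nabla_HF(\xi):=\frac1H\Big(\int_\xi^{\xi+H/2}F-\int_{\xi+H/2}^{\xi+H}F\Big).
\]
The next lemma gains from two sources. Few of the dilates have a nonzero coefficient, and those that do are almost orthogonal.

\begin{lemma}\label{key}
Let $n$ be large, $q=\lceil n^\alpha\rceil$, $2^{q-1}<H\le2^q$ and $Y=2^nH$. For every set $\sA$ of at most $n^{3/4}$ consecutive positive integers,
\[
\frac1Y\int_Y^{3Y}\Big|\sum_{a\in\sA}\nabla_H[F_c(\la_a\,\cdot)](\xi)\Big|^2d\xi\ll n^{20\alpha-1/2}|\sA|.
\]
\end{lemma}

\begin{proof}
Put
\[
W=2^{2q},\qquad j=q^2,\qquad P=K2^j,\qquad s=2q^2.
\]
Split $\sA$ into progressions of difference $s$. By Cauchy--Schwarz, it suffices to prove the bound $O(q^{17}n^{-\gamma}|\sA|)$ when $\sA$ is one of these progressions.

Give $\RR^W$ the inner product $\langle v,y\rangle=\frac1W\sum_{u=0}^{W-1}v_uy_u$. Let $\xi$ be uniform in $[Y/2,3Y]$, and define
\[
D(\xi)=\Big(\sum_{a\in\sA}\nabla_H[F_c(\la_a\,\cdot)](\xi+u)\Big)_{0\le u<W}.
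\]
The quantity to be bounded is $O(\EE\|D(\xi)\|^2)$. Since $\|D\|\le n$, events of probability $O(n^{-10})$ may be discarded.

For real $\zeta$ let $x=[\zeta]_c$ and $t=\tau_{3q}(x)$. If $t\le j$, define the \emph{type} of $\zeta$ to be
\[
p=(\om,b)=\big(\om_t(x),\ T^tx-\lfloor\om_t(x)\zeta\rfloor\big).
\]
By \eqref{passage} there are at most $j$ values of $\om$, and $O(j^2)$ types. By \eqref{affine}, the indicator $\phi_p$ of the set of points of type $p$ has period $P$. It does not depend on $\sS$. If $\zeta\asymp Y$ has type $(\om,b)$, then $F_c(\zeta)=\chi(\lfloor\om\zeta\rfloor+b)$. Put
\[
v_{a,p}(\xi)=\big(\nabla_H[\phi_p(\la_a\,\cdot)](\xi+u)\big)_{0\le u<W},\qquad \|v_{a,p}\|\le1.
\]
Let $\sA(\xi)$ be the set of $a\in\sA$ for which $F_c$ is not constant on $J_a=\la_a[\xi,\xi+2W]$.

\begin{claim}\label{expand}
Except with probability $O(n^{-10})$, there are $\beta_{a,p}(\xi)\in\{0,1\}$ such that
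\[
D(\xi)=\sum_p\sum_{a\in\sA(\xi)}\beta_{a,p}(\xi)\,v_{a,p}(\xi).
\]
\end{claim}

By \eqref{passage}, the probability that some $J_a$ contains a point with no type is $O(nW2^{3q/2}0.97^j)$. The probability that one of the functions $\lfloor\om\zeta\rfloor$ jumps on some $J_a$ is $O(njW2^{-3q})$. Both are $O(n^{-10})$. Outside these events $F_c=\sum_p\beta_{a,p}\phi_p$ on $J_a$, with $\beta_{a,p}=\chi(\lfloor\om\la_a\xi\rfloor+b)$. The indices outside $\sA(\xi)$ contribute nothing to $D$. This proves Claim \ref{expand}.

We have no information about the coefficients $\beta_{a,p}$, so we bound an operator norm. Fix $p$. We have $v_{a,p}(\xi)=V_a(z_a)$, where $z_a=\la_a\xi/P\bmod1$ and
\[
V_a(z):=\big(\nabla_H[\phi_p(Pz+\la_a\,\cdot)](u)\big)_{0\le u<W}.
\]
The map $V_a$ is Lipschitz on $\RR/\ZZ$ with constant $O(P)$. Write $v\otimes v$ for the operator $y\mapsto\langle v,y\rangle v$.

\begin{claim}\label{cov}
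We have $\big\|\sum_{a\in\sA}\int_0^1V_a(z)\otimes V_a(z)\,dz\big\|\le2$.
\end{claim}

Expand $\phi_p(\zeta)=\sum_{\theta\in P^{-1}\ZZ}\widehat\phi(\theta)e(\theta\zeta)$, so that $\sum|\widehat\phi(\theta)|^2\le1$. The operator $\nabla_H$ multiplies $e(\theta\zeta)$ by a factor $h(\theta)$, where $|h|\le1$ and $h(\theta)\ll\min(H|\theta|,(H|\theta|)^{-1})$. For a unit vector $y$ put $\widehat y(\theta)=\frac1W\sum_uy_ue(\theta u)$. Parseval's identity in $z$ gives
\[
\sum_a\int_0^1\langle V_a(z),y\rangle^2dz=\sum_\theta|\widehat\phi(\theta)|^2\sum_a|h(\la_a\theta)|^2\,|\widehat y(\la_a\theta)|^2.
\]
If $|\theta|\le2^{-3q/2}$ or $|\theta|\ge2^{-q/2}$, the inner sum is $O(n2^{-q})=o(1)$. For the remaining $\theta$, the numbers $\la_a\theta$ lie in $(-\frac14,\frac14)$. By Theorem \ref{baker}, applied to the ratios $\la_a/\la_{a'}$, they are at least $2^{-3q/2}n^{-O(1)}\ge1/W$ apart. Theorem \ref{sieve} then bounds the inner sum by $2$. This proves Claim \ref{cov}.

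\begin{claim}\label{norm}
Except with probability $O(n^{-11})$, we have $\|\sum_{a\in\sA}v_{a,p}\otimes v_{a,p}\|\le q+1$.
\end{claim}

Let $a_1<\dots<a_r$ be the elements of $\sA$. Write $\la_{a_i}/\la_{a_1}=3^{e_i}2^{-t_i}$, so that $e_i\ge0$, $t_1=0$ and $t_{i+1}-t_i\ge s$. With $\zeta=\la_{a_1}\xi/P$ we have $z_{a_i}=3^{e_i}2^{-t_i}\zeta\bmod1$. As functions of $\xi$, these have a common period of size $\exp(O(n^{3/4}))\le Y$. At the cost of a factor $2$ in probabilities, we may therefore take $\zeta$ uniform modulo $2^{t_r}$.

Now $z_{a_1}$ is uniform, and $z_{a_1},\dots,z_{a_i}$ are determined by $\zeta$ modulo $2^{t_i}$. Given this residue, $z_{a_{i+1}}$ is uniform on a coset of $2^{t_i-t_{i+1}}\ZZ/\ZZ$. So the integers $\lfloor2^sz_a\rfloor$ are independent and uniform in $[0,2^s)$. We can thus couple the $z_a$ with independent uniform variables $z_a'$ such that $|z_a-z_a'|\le2^{-s}$. Replacing $z_a$ by $z_a'$ changes the operator by $O(nP2^{-s})=o(1)$. By Claim \ref{cov} and Theorem \ref{chernoff}, the new operator has norm at least $q$ with probability at most
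\[
W(2e/q)^q=(8e/q)^q=O(n^{-11}).
\]
This proves Claim \ref{norm}.

Outside an event of probability $O(n^{-10})$, Claim \ref{norm} holds for all $O(j^2)$ types. It gives $\|\sum_a\beta_av_{a,p}\|^2\le(q+1)\sum_a\beta_a^2$ for every choice of real coefficients $\beta_a$. With Claim \ref{expand} we obtain
\[
\|D(\xi)\|^2\ll j^4q\,|\sA(\xi)|=q^9|\sA(\xi)|.
\]
Finally, Lemma \ref{window} with $2q+\varphi+1$ in place of $q$ gives $\EE|\sA(\xi)|\ll q^8n^{-\gamma}|\sA|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dilates}]
Fix a large $n_0$, and let $n_1=N-\lceil N^\alpha\rceil$. For $n_0\le n<n_1$ put
\[
E_n=\frac1X\int_X^{3X}|\nabla_{X2^{-n}}G_c(\xi)|^2d\xi.
\]
Let $q=\lceil n^\alpha\rceil$ and $\om=\om(2^{n+q}/X)$. Apply Lemma \ref{transfer}, with $A=2/\alpha$, to the two halves of each interval $\la_a[\xi,\xi+X2^{-n}]$. The law of $\om$ is the same for all $a$, so
\[
\nabla_{X2^{-n}}G_c(\xi)=\EE\,\nabla_{\om X2^{-n}}G_{\om c}(\om\xi)+O(n^{-2}).
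\]
For each value of $\om$, Lemma \ref{key} applies with $Y=\om X$. Split $[1,L]$ into $O(1+Ln^{-3/4})$ intervals of the permitted length. The inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{energy}
E_n\ll n^{20\alpha-1/2}\big(L^{-1}+n^{-3/4}\big).
\end{equation}

The variance of a function $F$ on $[\xi,\xi+H]$ equals $|\nabla_HF(\xi)|^2$ plus the average of its variances on the two halves. Iterating this identity and averaging over the left endpoint, we get
\[
\frac1X\int_X^{2X}\Var_{[\xi,\xi+X2^{-n_0}]}(G_c)\,d\xi
\le\sum_{n_0\le n<n_1}E_n+\frac1X\int_X^{3X}\Var_{[\xi,\xi+X2^{-n_1}]}(G_c)\,d\xi.
\]
By convexity of the variance and Lemma \ref{window}, the last term is $O(N^{8\alpha-\gamma})=o(1)$. By \eqref{energy} the sum is
\[
\ll N^{1/2+20\alpha}L^{-1}+n_0^{20\alpha-1/4}\ll o(1)+n_0^{-1/5}.
\]
By Lemma \ref{density}, the mean of $G_c$ on $[\xi,\xi+X2^{-n_0}]$ tends to $\delta_c$, uniformly for $\xi\in[X,2X]$. Averaging $|G_c-\delta_c|^2$ over these sliding intervals changes its mean on $[X,2X]$ by $O(2^{-n_0})$. So the upper limit of that mean is $O(n_0^{-1/5})$, and $n_0$ was arbitrary.
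\end{proof}

\section{Counting Switches}\label{switches}

\begin{proof}[Proof of Theorem \ref{main}]
The three growth rates exclude one another. There are two cases to consider.

\medskip
\textbf{Case 1.} \emph{Every $\delta_c$ is $0$ or $1$.}
\medskip

Fix a component $\sC$. Passing to the complement if necessary, assume that $\delta_c=0$ on $\sC$. Suppose that a positive $x\in\sS\cap\sC$ is prime to $3$ and exceeds all exceptional points. Then every $2^ix$ lies in $\sS$.

A forward orbit contains only finitely many of the $2^ix$. Indeed, if it is infinite its terms are distinct, and $2^ix$ can occur only exactly $i$ steps before $x$. So some $y=2^ix$ lies on the forward orbit of no exceptional point. Then $\sO_k^-(y)\subset\sS$, contradicting Proposition \ref{positive}.

Hence all large elements of $\sS\cap\sC$ are multiples of $3$. They are also even, since $T$ sends odd numbers to numbers prime to $3$. For large $x$ we have $\chi(2x)=\chi(x)$. So $\sS\cap\sC\cap\NN^+$ is a finite union of rays, up to a finite set.

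If no component contributes a ray, we are in case (1). Otherwise each large dyadic interval contains at least one and at most $O(1)$ points of the rays. Each such point is within bounded distance of a switch, and each large switch is within bounded distance of such a point. This gives case (2).

\medskip
\textbf{Case 2.} \emph{Some $\delta_c$ lies strictly between $0$ and $1$.}
\medskip

Lemma \ref{window}, with $q=\lceil\log_2\log_2Y\rceil$, gives $B(X)\ll X(\log X)^{-1/2+\eps}$ by dyadic summation.

For the lower bound let $X=2^N$. By Proposition \ref{dilates}, $G_c(\xi)\notin\{0,1\}$ for all $\xi\in[X,2X]$ outside a set of measure $o(X)$. So for some $a<L$ we have $F_c(\la_a\xi)\ne F_c(\la_{a+1}\xi)$ on a set of measure at least $X/(2L)$. The ratio $\la_{a+1}/\la_a$ is $(3/2)^\varphi$ or $(3/4)^\varphi$. It fixes $c$, and it is a product of at most $2\varphi$ factors $\frac12$ and $\frac32$. Hence, for some class $c'$ and some $\om\in\{\frac12,\frac32\}$,
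\[
F_{c'}(\xi)\ne F_{\om c'}(\om\xi)
\]
on a set of $\xi\asymp X$ of measure $\gg X/L$.

Take such a $\xi$. One of the integers $x=[\xi]_{c'}$ and $x=[\xi]_{c'}+K$ has $\om_1(x)=\om$. For it, $Tx=\om\xi+O(1)$ lies in the class $\om c'$, and $\chi(Tx)=\chi(x)$. So there is a switch within $O(1)$ of $\xi$ or of $\om\xi$. Each switch accounts for a set of $\xi$ of bounded measure. Therefore $B(CX)\gg XN^{-1/2-\eps}$ for a constant $C$. Since $B$ is monotone and $\eps$ is arbitrarily small, case (3) holds.
\end{proof}

\section{Consequences for Generating Functions and Single Orbits}\label{conseq}

\begin{proof}[Proof of Theorem \ref{arcs}]
For $n\ge1$, the coefficient of $z^{n+K}$ in $(1-z^K)g(z)$ is $\pm1$ if $n$ is a switch, and $0$ otherwise. By Lemma \ref{merge}, for each $j$ all sufficiently large switches lie in a set of classes modulo $2^j$ of density $O(j^{-1/3})$. So Theorem \ref{BK} applies. For $\theta\in J$ and $z=re(\theta)$ we have $|1-z^K|\asymp1$. Thus, as $r\to1^-$,
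\[
\int_J|g(re(\theta))|^2d\theta\asymp\sum_{n\text{ a switch}}r^{2n}=(1-r^2)\sum_{n\ge1}B(n)r^{2n}.
\]
Now insert the estimate of case (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mahler}]
Rays and residue classes are $2$-automatic. So under (a) the coefficient sequence is $2$-automatic, which gives (b), (d) and (e). Christol's theorem says that algebraicity over $\mathbb F_p(z)$ is equivalent to $p$-automaticity \cite{AS03}, so (e) implies (b). A $b$-Mahler series whose coefficients lie in a finite set of algebraic numbers is $b$-automatic \cite{ABS23}, so (d) implies (b). Automatic sequences are morphic \cite{AS03}. It remains to show that the sequence is not morphic in case (3).

Suppose it is. Morphic sequences are closed under shifts and finite-state transductions, so the indicator of the switches is morphic as well. It is then a letter-to-letter image of a fixed point $\sigma^\infty(x)$ of a nonerasing morphism \cite[Chapter 7]{AS03}. Let $X_t$ be the length of $\sigma^t(x)$. Both $X_t$ and $B(X_t)$ are unbounded sums of entries of the $t$-th power of a nonnegative integer matrix. By Perron--Frobenius theory (see \cite{SS78}), along a suitable arithmetic progression of $t$,
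\[
X_t\asymp t^d\rho^t,\qquad B(X_t)\asymp t^{d'}(\rho')^t,
\]
with $\rho,\rho'\ge1$ and integers $d,d'$. Case (3) forces $\rho'=\rho$ and $t^{d'-d}=(\log X_t)^{-1/2+o(1)}$. If $\rho=1$, the right side is $(\log t)^{-1/2+o(1)}$, which is impossible. If $\rho>1$, we get $d'-d=-\frac12$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Fix a component $\sC$. By repeated doubling we find a large $y\in\sC$ that is not periodic and satisfies $2y\equiv k+3\pmod9$. Its preimages $y_1=2y$ and $y_2=(2y-k)/3$ are positive and prime to $3$, and their backward orbits are disjoint.

Let $m\in\sC$ be positive and prime to $3$, and suppose that case (3) fails for $\sO_k^-(m)$. By Proposition \ref{positive} and Section \ref{switches}, we have $\delta_c=1$ on $\sC$, and $\sO_k^-(m)$ contains all large elements of $\sC$ prime to $3$. It therefore meets both $\sO_k^-(y_1)$ and $\sO_k^-(y_2)$. Two backward orbits that meet are nested, so it contains both. Thus $m$ lies on the forward orbits of $y_1$ and of $y_2$.

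If the forward orbit of $y_1$ had infinitely many positive elements, those after $m$ would be unbounded, prime to $3$, and outside $\sO_k^-(m)$. This is impossible. So there are only finitely many such $m$.

The argument applies to any positive $y_1,y_2\in\sC$ that are prime to $3$ and have disjoint backward orbits. For $k=-1$ take $1$ and $5$, which lie on different cycles. For $k=1$ take $5$ and $16$, whose forward orbits share only $8,4,2,1$. If the $3x+1$ Conjecture is true, these four numbers have backward orbits cofinite in $\NN^+$. If it is false, take $y_1=1$ and let $y_2$ be a counterexample prime to $3$. Their forward orbits are disjoint, so there are no exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
We may assume $\eps<\frac15$. Let $X=2^N$, and let $c\in[0,K)$ represent a class of the component. By Propositions \ref{positive} and \ref{dilates}, there is an index $\sqrt L\le a\le L$ such that
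\[
[\la_a\xi]_c\in\sO_k^-(m_1),\qquad[\xi]_c\in\sO_k^-(m_2)
\]
on a subset of $[X,2X]$ of measure $\gg X$. Write $\la_a=3^t2^{-j}$. Then $j\to\infty$, $j\ll L$ and $t>0.6j$. By the law of large numbers, we may also require that $s_j([\xi]_c)\le t$.

Write $\xi=\xi_0+K2^jv$ with $0\le\xi_0<K2^j$ and $v\in\ZZ$. Fix $\xi_0$ so that $\gg X2^{-j}$ values of $v$ qualify. Put $s=s_j([\xi_0]_c)$ and $u=Kv+c$. By \eqref{affine}, and since $2^j\equiv3^t\equiv1\pmod K$,
\[
[\la_a\xi]_c=(3^tu-k)+kb_1,\qquad T^j([\xi]_c)=3^su+kb_2.
\]
Here the integers $b_i$ do not depend on $v$, and $\log(2+|b_i|)\ll L=o(N^{3/4})$.

Apply the last assertion of Lemma \ref{merge} with $\lfloor N/2\rfloor$ steps. This is legitimate because $v$ ranges over an interval of $X^{1-o(1)}$ integers, and all the iterates involved are large. After discarding $o(X2^{-j})$ values of $v$, we have
\[
3^tu-k\in\sO_k^-(m_1),\qquad3^su\in\sO_k^-(m_2).
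\]
The integer $n=2^{t-s}3^su-k$ satisfies $T^{t-s}(n)=3^tu-k$ and $T^{t-s}(n+k)=3^su$. Also $0<n\ll X$. We have found $X\exp(-O(L))$ integers of the required kind, and $\eps$ is arbitrarily small.
\end{proof}

\section{Concluding Remarks}

We have not removed the $o(1)$ from Theorem \ref{main}. In view of Leen's upper bound, it is natural to ask whether $B(X)\sqrt{\log X}/X$ tends to a positive limit in case (3). One may also ask whether the count in Theorem \ref{contact} is $X(\log X)^{-1/2+o(1)}$ when the two backward orbits are disjoint.

Nothing here decides the $3x+1$ Conjecture. Theorem \ref{single} does reduce it to a counting statement. Let $B(X)$ count the $n\le X$ for which exactly one of $n$ and $n+1$ reaches $1$. Unconditionally $B(X)\le X(\log X)^{-1/2+o(1)}$. The conjecture holds if and only if, for some $\eps>0$, the inequality $B(X)\le X(\log X)^{-1/2-\eps}$ holds for an unbounded set of $X$.

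\end{document}
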